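\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\RP}{{\mathbb {RP}}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innertheorem}{Theorem}
\newenvironment{maintheorem}[1]
    {\renewcommand\theinnertheorem{#1}\innertheorem}
    {\endinnertheorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Flexibility of geodesically reversible Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known rigidity theorems suggest that, flat examples aside, a Finsler metric on a closed surface whose geodesics can be run backwards must be a reversible metric plus a closed $1$-form. We show that the opposite is true: on every closed surface, the smooth geodesically reversible metrics are uniformly dense among all Finsler metrics. More generally, any compact family of Finsler metrics on a closed surface can be uniformly approximated by metrics that all have the geodesics of one reversible metric. Both statements fail in the $C^1$ topology, and rigidity returns under an assumption of positive flag curvature.
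\end{abstract}

\maketitle

\begin{flushright}
\begin{small}
{\it The road up and the road down are one and the same.}\\
--- Heraclitus (Fragment 60)
\end{small}
\end{flushright}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

This paper is concerned with two questions that descend from Hilbert's fourth problem. How much do the unparametrized geodesics of a closed Finsler manifold say about its metric? And if they do not depend on the direction of travel, how asymmetric can the metric be?

\begin{definition}[Bryant~\cite{Bryant}]
A Finsler metric $F$ is {\it geodesically reversible} if it has the same oriented, unparametrized geodesics as the metric $v \mapsto F(-v)$.
\end{definition}

Adding a closed $1$-form to a reversible metric produces such a metric, and we call these examples {\it trivial}. Asymmetric flat tori are not trivial, but several theorems point to a shortage of other closed examples. Bryant~\cite{Bryant} showed that a geodesically reversible $2$-sphere of constant curvature is projectively flat. \'Alvarez Paiva and Barbosa Gomes~\cite{Alvarez-Barbosa} showed that a metric with the geodesics of a flat torus is flat up to a closed $1$-form. \'Alvarez Paiva~\cite{Alvarez} proved triviality for Zoll metrics and, in dimensions two and three, for metrics without non-trivial integrals of motion. On surfaces of negative Euler characteristic, a theorem of Lang~\cite{Lang} gives triviality for all real-analytic metrics. The work~\cite{Alvarez} starts from the impression that the non-trivial closed examples are all flat, and seeks the reason for it. To our knowledge, no non-trivial example has appeared on a closed surface of non-zero Euler characteristic.

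It turns out that such examples exist on every closed surface, and that they come arbitrarily close to every metric.

\begin{maintheorem}{I}\label{density}
Let $F$ be a continuous Finsler metric on a closed surface and let $\varepsilon > 0$. There is a smooth, geodesically reversible Finsler metric $F'$ such that
$$
(1-\varepsilon) F \leq F' \leq (1+\varepsilon) F .
$$
Moreover, $F'$ can be chosen so that at no point is it the sum of a symmetric norm and a linear form.
\end{maintheorem}

For instance, the sum of a Riemannian metric and a $1$-form that is not closed is never geodesically reversible (Crampin~\cite{Crampin}), and yet it is a uniform limit of metrics that are. The round metrics on $S^2$ and $\RP^2$ and the hyperbolic metrics, whose geodesics admit only trivial asymmetric metrizations, are uniform limits of non-trivial examples.

Theorem~\ref{density} is a special case of an approximation theorem for geodesic equivalence.

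\begin{maintheorem}{II}\label{family}
Let $\mathcal F$ be a family of continuous Finsler metrics on a closed surface that is compact in the uniform topology, and let $\varepsilon > 0$. There is a smooth reversible Finsler metric $F_0$ with the following property: for every $F \in \mathcal F$ there is a smooth Finsler metric $F'$ that has the same unparametrized geodesics as $F_0$ and satisfies $(1-\varepsilon)F \leq F' \leq (1+\varepsilon)F$.
\end{maintheorem}

In particular, {\it any two Finsler metrics on a closed surface acquire the same geodesics after arbitrarily small uniform perturbations.} This should be compared with the theorem of Matveev and Topalov~\cite{Matveev-Topalov} that two Riemannian metrics with the same geodesics on a closed surface of negative Euler characteristic are proportional. Non-proportional Finsler pairs on all closed surfaces were constructed by Lang~\cite{Lang}, who attached handles to a sphere carrying two projective metrics. His examples are reversible, as is everything obtained from the Crofton formulas of \'Alvarez Paiva and Berck~\cite{Alvarez-Berck}. The latter authors single out the construction of non-reversible metrics with reversible paths as a problem beyond the reach of those formulas.

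The uniform topology cannot be replaced by the $C^1$ topology:

\begin{maintheorem}{III}\label{closed}
The pairs of smooth Finsler metrics that have the same unparametrized geodesics form a $C^1$-closed set among all pairs of smooth Finsler metrics. In particular, geodesic reversibility is a $C^1$-closed condition.
\end{maintheorem}

Our last result shows that curvature can take the place of the dynamical hypotheses in~\cite{Alvarez}.

\begin{maintheorem}{IV}\label{curvature}
Let $F_0$ be a smooth reversible Finsler metric of positive flag curvature on a closed manifold of dimension two, three or four. Every smooth Finsler metric with the geodesics of $F_0$ is the sum of a reversible metric and an exact $1$-form.
\end{maintheorem}

Theorem~\ref{curvature} rests on the logarithmic Brunn--Minkowski inequality. In the plane this is due to B\"or\"oczky, Lutwak, Yang and Zhang~\cite{BLYZ}; in dimensions three and four we rely on the recent preprint~\cite{OpenAI}. The other theorems do not use it. We do not know whether Theorem~\ref{density} has an analogue in higher dimensions.

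The proof of Theorem~\ref{family} treats the Liouville current of a metric as a cycle in the sense of Sullivan~\cite{Sullivan}. We approximate the currents of the given metrics by finitely many annuli of closed curves, and then weave these annuli through one another until their lifts to the space of tangent lines are disjoint. Once disjoint, they fit into a single reversible geodesic flow. The weaving slightly violates the condition that makes a cycle come from a metric, and we repair it by changing the Legendrian fibration that defines the points of the surface. Passing from measures on paths to metrics is Busemann's idea, in the form given to it in~\cite{Alvarez-Berck} and, for oriented circles, in~\cite{Tabachnikov}. Symplectic and contact perturbations of Finsler metrics were used by Burago and Ivanov~\cite{Burago-Ivanov}, and the use of flows with disjoint supports recalls the Mikado flows of~\cite{Daneri-Szekelyhidi}.

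Section~\ref{cycles} sets up the language of cycles and Section~\ref{weaving} carries out the weaving. Theorems~\ref{density}, \ref{family} and~\ref{closed} are proved in Section~\ref{surfaces}, and Theorem~\ref{curvature} in Section~\ref{positive}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hilbert forms and cycles}\label{cycles}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A {\sl continuous Finsler metric} is a continuous field of possibly asymmetric norms. A {\sl $1$-density} is a function on the tangent bundle that is positively homogeneous of degree one and $C^\infty$ off the zero section. A {\sl smooth Finsler metric} is a positive $1$-density whose square has positive-definite Hessian in each tangent space.

Let $M$ be a closed connected surface with an auxiliary Riemannian metric, let $\pi : S \to M$ be its unit circle bundle, and let $\sigma(v) = -v$. We identify metrics and $1$-densities with functions on $S$. A local orientation of $M$ determines the canonical coframe $\lambda_1, \lambda_2, \lambda_3$ of $S$ and its dual frame $X, H, V$. In the Euclidean plane
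$$
\lambda_1 = \cos\theta\, dx_1 + \sin\theta\, dx_2, \quad
\lambda_2 = -\sin\theta\, dx_1 + \cos\theta\, dx_2, \quad
\lambda_3 = d\theta .
$$
In general $d\lambda_1 = \lambda_3\wedge\lambda_2$, $d\lambda_2 = \lambda_1\wedge\lambda_3$, and $d\lambda_3$ is a multiple of $\lambda_1\wedge\lambda_2$. The lifts of oriented curves in $M$ are Legendrian for the contact structure $\ker\lambda_2$.

We write $\oint$ for integration over the fibers of a circle bundle. Reversing the orientation changes the signs of $\lambda_2$, $\lambda_3$ and $\oint$, so on a non-orientable surface these take their values in the flat orientation line bundle $\mathfrak o$.

\subsection{Cycles}

\begin{definition}
A {\sl cycle} is a smooth closed $2$-form $\omega$ on $S$ with $\omega\wedge\lambda_2 = 0$, that is,
$$
\omega = (\nu\lambda_3 - \tau\lambda_1)\wedge\lambda_2 .
$$
The function $\nu$ is its {\sl intensity}. Its {\sl reverse} is the cycle $\omega^- := -\sigma^*\omega$, whose intensity is $\nu\circ\sigma$.
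\end{definition}

Where $\nu > 0$, the kernel of $\omega$ is spanned by $X + \kappa V$ with $\kappa = \tau/\nu$. The integral curves of this field are lifts of curves of geodesic curvature $\kappa$, which we call the {\sl paths} of $\omega$.

The Hilbert form of a $1$-density $L$ is $\alpha_L = L\lambda_1 + (VL)\lambda_2$. By the structure equations, $d\alpha_L$ is a cycle of intensity $L + V^2L$. Thus $L$ is a smooth Finsler metric exactly when both $L$ and this intensity are positive, and its geodesics are then the paths of $d\alpha_L$. If $S$ is regarded as the manifold of oriented directions, then cycles, the sign of their intensities, and Hilbert forms do not depend on the auxiliary metric.

\begin{lemma}\label{primitive}
Let $\omega$ be a cycle.
\begin{enumerate}
\item If $\omega = d\beta$ and $\beta(V) = 0$, then $\beta = \alpha_L$ with $L = \beta(X)$.
\item If $\omega = \omega^-$ and its intensity is positive, then $\omega = d\alpha_{F}$ for a smooth reversible Finsler metric $F$.
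\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\beta = L\lambda_1 + L'\lambda_2$. The equation $d\beta\wedge\lambda_2 = 0$ reads $L' = VL$.

(2) If $M$ is orientable, $\sigma$ is isotopic to the identity, so $\sigma^*\omega = -\omega$ forces $\omega$ to be exact. The same follows in general by passing to the orientation cover. Choose a primitive $\beta$ with $\sigma^*\beta = -\beta$. Since $\sigma$ rotates each fiber, $\oint\beta = 0$. Hence there is a unique smooth function $h$ with $Vh = \beta(V)$ and zero mean on the fibers, and by (1) $\beta - dh = \alpha_L$ for some $L$. As $\sigma^*\alpha_L = -\alpha_{L\circ\sigma}$, the even part $F$ of $L$ also satisfies $d\alpha_F = \omega$. Finally, an even function with $F + V^2F > 0$ is positive.
\end{proof}

\subsection{One-way cycles}

\begin{definition}
A cycle $\Omega$ is {\sl one-way} if there is an open set $U \subset S$ with $U \cap \sigma U = \emptyset$ such that $\Omega$ has positive intensity on $U$ and vanishes outside $U$. A cycle is {\sl carried} by $\Omega$ if it equals $f\Omega$ for a smooth function $f \geq 0$ with compact support in $U$.
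\end{definition}

The following proposition is our source of metrics with common geodesics.

\begin{proposition}\label{completion}
Let $L_1,\dots,L_k$ be positive $1$-densities such that the cycles $d\alpha_{L_j}$ are all carried by the same one-way cycle. There is a smooth reversible Finsler metric $F_0$ such that, for every $t > 0$, each $L_j + tF_0$ is a smooth Finsler metric with the geodesics of $F_0$.
\end{proposition}

\begin{proof}
Write $d\alpha_{L_j} = f_j\Omega$. Let $\chi$ be a smooth even function with compact support in $U\cup\sigma U$ that equals $1$ near the supports of the $f_j$, and set
$$
\omega_0 = d\alpha_{1-\chi} + c\,(\Omega + \Omega^-) .
$$
The intensity of $\omega_0$ is at least $1$ outside $\supp\chi$, and it is positive on $\supp\chi$ if the constant $c$ is large. By Lemma~\ref{primitive}, $\omega_0 = d\alpha_{F_0}$ for a reversible metric $F_0$. On the support of $f_j$ we have $\omega_0 = c\,\Omega$. Therefore $d\alpha_{L_j + tF_0} = (f_j/c + t)\,\omega_0$, which has positive intensity and the same paths as $\omega_0$.
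\end{proof}

\subsection{Ribbons}

\begin{definition}
A {\sl ribbon} $R$ consists of an embedded compact annulus $A\subset M$ with coordinates $(s,y) \in \R/\Z\times[y_0,y_1]$ and a smooth {\sl weight} $m(y) \geq 0$ with support in $(y_0,y_1)$. Its {\sl leaves} are the curves $y = \mathrm{const}$, oriented by $s$. Its {\sl lift} $\Sigma \subset S$ is the union of the lifted leaves, and its {\sl strength} is $|R| := \max_A |m(y)\,dy|$.
\end{definition}

Near $\Sigma$ we use the coordinates $(s,y,p)$, where $p = dy/ds$ is the slope of a direction. Then $\Sigma = \{p = 0\}$ and $\ker\lambda_2 = \ker(dy - p\,ds)$. To the ribbon we attach the closed current
$$
\omega_R = m(y)\,\delta(p)\, dp\wedge dy ,
$$
which is the superposition of the lifted leaves with respect to the measure $m(y)\,dy$. Its homology class is that of a lifted leaf multiplied by the {\sl total weight} $\int m\,dy$.

By a chart we mean an open subset of $M$ identified with all of $\R^2$. If $R$ is a ribbon in a chart and $w \geq 0$ is a smooth function with compact support in $\R^2$, we put $w * \omega_R := \int w(z)\,\omega_{R+z}\,dz$. A $1$-density $L$ is {\sl admissible} if $d\alpha_L$ is a finite sum of such convolutions.

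\begin{proposition}\label{admissible}
Every continuous Finsler metric on $M$ is a uniform limit of admissible $1$-densities.
\end{proposition}

\begin{proof}
By means of a fine partition of unity, the metric is approximated by a finite sum of terms $\chi(x)N(v)$, where $\chi \geq 0$ is smooth and compactly supported in a chart, and $N$ is a smooth translation-invariant Finsler metric in that chart. We may therefore work in the Euclidean plane.

If $\Lambda$ is an admissible $1$-density on $\R^2$ with compact support in $x$, then so is
$$
t^{-2}\int \chi(z)\,\Lambda\big((x-z)/t, v\big)\,dz .
$$
As $t \to 0$ this converges uniformly to $\chi(x)\bar\Lambda(v)$, where $\bar\Lambda(v) := \int\Lambda(x,v)\,dx$. It is thus enough to show that $N$ lies in the closure $\mathcal C$ of the convex cone of all averages $\bar\Lambda$.

Fix a smooth non-increasing function $\vartheta$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For a convex body $K$ with smooth, positively curved boundary and with $0$ in its interior, put $u_K(x) = \vartheta(\|x\|_K)$. Let $R_K^+$ and $R_K^-$ be the ribbons whose leaves are the dilates of $\partial K$, run anticlockwise and clockwise respectively, with transverse measure $|du_K|$. They have total weight one, and $\oint\omega_{R_K^\pm} = \pm du_K$. For two such bodies define
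$$
\omega_{K,K'} := u_{K'} * \omega_{R_K^+} + u_K * \omega_{R_{K'}^-} .
$$
This is a smooth cycle, because the translates of a lifted leaf fiber $\R^2\times S^1$. Moreover,
$$
\oint\omega_{K,K'} = u_{K'} * du_K - u_K * du_{K'} = 0 ,
$$
which means that its intensity $\nu$ has no first harmonics in $\theta$. Let $\Lambda_{K,K'}$ be the solution of $\Lambda + V^2\Lambda = \nu$ without first harmonics. A cycle of zero intensity is pulled back from the base, so
$$
\omega_{K,K'} = d\alpha_{\Lambda_{K,K'}} + f_{K,K'}(x)\,dx_1\wedge dx_2 ,
$$
where all terms have compact support. The plane $\theta = 0$ meets each lifted leaf once, with a sign given by the sense in which the leaf turns. Integrating over this plane gives $\int f_{K,K'} = \pm\left(\int u_{K'} - \int u_K\right)$.

First take $K' = -K$. Then $f_{K,K'}\,dx_1\wedge dx_2 = d\beta$ for a compactly supported $1$-form $\beta$, and $\Lambda = \Lambda_{K,K'} + \beta$ is admissible. The function $\bar\Lambda + \bar\Lambda'' = \int\nu\,dx$ is the weighted length of the leaves per unit angle of direction. It is therefore a positive multiple of the radius of curvature of $\partial K$ at the point where the anticlockwise tangent has direction $\theta$. Choose for $K$ the dual unit disc of $N$ rotated by $-\pi/2$. This radius is then $N + N''$, so $\mathcal C$ contains the sum of $N$ and a linear function.

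It remains to see that $\mathcal C$ contains every linear function. Let $D$ be the unit disc, and add to $\omega_{D,2D}$ the translate of $\omega_{2D,D}$ by a vector $z$. We have $\int f_{2D,D} = -\int f_{D,2D} =: c \neq 0$. Hence $f(x) = f_{D,2D}(x) + f_{2D,D}(x-z)$ has integral zero, and we obtain an admissible $1$-density as before. If $d\beta = f\,dx_1\wedge dx_2$, integration by parts gives
$$
\int\beta_x(v)\,dx = \int\det(v,x)f(x)\,dx .
$$
The average of our $1$-density is therefore $c\det(v,z)$ plus a function that does not depend on $z$. Replace $z$ by $tz$, divide by $t$, and let $t\to\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weaving ribbons}\label{weaving}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix admissible $1$-densities $L_1,\dots,L_k$ on $M$. Put $\omega_j = d\alpha_{L_j}$, let $\nu_j$ be its intensity, and let $g_j = (\nu_j - \nu_j\circ\sigma)/2$. We shall approximate the $\omega_j$ by cycles carried by a one-way cycle. Since we will later displace the fibers of $S$, the approximation has to be good along every displaced fiber.

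\subsection{Displaced fibers}

Let $W_l$ be the contact vector field of $\ker\lambda_2$ with $\lambda_2(W_l) = g_l$. It is invariant under $\sigma$, because both $\lambda_2$ and $g_l$ are odd, and it changes sign with the local orientation. Let $B$ be the bundle of closed discs of a small radius $r$ in $\mathfrak o\otimes\R^k$; if $M$ is orientable, this is the product of $M$ and a disc. Set
$$
d := \dim B = k+2 .
$$
For $b = (x,a)\in B$ and $v\in S_x$, let $e(v,a)$ be the image of $v$ under the time-one flow of $\sum a_lW_l$. This defines a submersion $e : S_B\to S$, where $S_B$ is the pullback of the circle bundle $S$ to $B$. The {\sl displaced fibers}
$$
\Gamma_b := e(S_x,a)
$$
are $\sigma$-invariant Legendrian circles, and $\Gamma_{(x,0)} = S_x$.

Call a ribbon {\sl tame} if its coordinates extend over the closed $3\rho$-neighborhood of its annulus and the curves $y = \mathrm{const}$ have curvature less than $C$ in absolute value there. The ribbons that make up $\omega_1,\dots,\omega_k$ form a compact family, and we fix $\rho$ and $C$ so that all of them are tame. We then fix $r$ so small that each $\Gamma_{(x,a)}$ projects into the open $\rho$-ball about $x$ and is nowhere tangent to a vector $X+\kappa V$ with $|\kappa|\leq C$.

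\begin{lemma}\label{once}
The lift $\Sigma$ of a tame ribbon $R$ meets each $\Gamma_b$ in at most one point $z(b)$, and it does so transversally. If $\varphi$ is a smooth function on $S_B$, then
\begin{equation}\label{contribution}
\oint\varphi\, e^*\omega_R = \pm\,\varphi\cdot z^*(m\,dy), \qquad
\Big|\oint\varphi\, e^*\omega_R\Big| \leq C_1\,|R|\max|\varphi| .
\end{equation}
Here $\varphi$ is evaluated at the point of intersection, the integral is zero when there is no such point, and $C_1$ does not depend on $R$.
\end{lemma}

\begin{proof}
Extend $\Sigma$ over the $3\rho$-neighborhood of $A$. Its tangent planes meet $\ker\lambda_2$ exactly in the directions of the lifted leaves. Since $\Gamma_b$ is Legendrian and not tangent to a lifted leaf, all intersections are transverse. If $x$ is at distance less than $2\rho$ from $A$, the number of intersections of $\Gamma_{(x,ta)}$ with the extended lift is consequently independent of $t\in[0,1]$, and it equals one for $t = 0$. For other $x$ the circle $\Gamma_b$ misses $\Sigma$.

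Near the intersection, $(b,p)$ are coordinates on $S_B$, and the identity in~\eqref{contribution} follows. On $\Sigma$ we have $m\,dy = \pm|m\,dy|\,\lambda_2$. The form $z^*\lambda_2$ is the pullback of $e^*\lambda_2$ by a local section of $S_B$. As $e^*\lambda_2$ vanishes on vectors tangent to the fibers, this pullback is bounded independently of the section.
\end{proof}

For linear combinations of smooth $2$-forms and currents of tame ribbons we use the norm
$$
\|\omega\| := \sup_\zeta\Big|\int_S\omega\wedge\zeta\Big| + \sup_\varphi\,\max_B\Big|\oint\varphi\,e^*\omega\Big| ,
$$
where $\zeta$ ranges over the smooth $1$-forms on $S$, and $\varphi$ over the smooth functions on $S_B$, of $C^1$ norm at most one. By Lemma~\ref{once}, $\omega_R$ varies continuously in this norm when the tame ribbon $R$ varies smoothly.

\subsection{The weaving construction}

\begin{proposition}\label{weave}
For every $\varepsilon > 0$ there are a one-way cycle $\Omega$, whose paths have curvature at most $C$ in absolute value, and exact cycles $\omega_1',\dots,\omega_k'$ carried by $\Omega$, such that $\|\omega_j'-\omega_j\| < \varepsilon$.
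\end{proposition}

The point of the proof is that, although we cut and squeeze a very large number of ribbons, each displaced fiber sees the change in at most $4d$ of them.

\begin{proof}
{\it Step 1. Discretization.}
Let $\eta > 0$ satisfy $20\,d\,C_1\eta < \varepsilon/2$. In each convolution $w*\omega_R$, replace the measure $w\,dz$ by a finite sum of small point masses that approximates it and has the same total mass. We obtain tame ribbons $R_1,\dots,R_N$ of strength less than $\eta$, divided into $k$ groups. The sum of the currents in the $j$-th group is homologous to $\omega_j$ and is as close to it in norm as we wish.

We identify the lift $\Sigma_i$ of $R_i$ both with the annulus $A_i$ and with its image in $S/\sigma$, and we regard the $\Gamma_b$ as circles in $S/\sigma$. Let
$$
Z := \bigcup_{i\neq l}\Sigma_i\cap\Sigma_l \subset S/\sigma .
$$
This compact set records the tangencies between leaves of different ribbons, whatever their orientations.

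\medskip
{\it Step 2. General position.}
Add to the coordinate $y_i$ of each ribbon a small polynomial of degree two in the coordinates of its chart, keeping the function $m_i$. We claim that almost every choice of these polynomials has the following two properties.

\begin{itemize}
\item[(a)] Apart from finitely many {\sl exceptional} points, each point of $Z$ lies on exactly two lifts, whose extensions meet near it along a smooth curve transverse to the leaves. In particular, each leaf meets $Z$ in a countable set.
\item[(b)] Each $\Gamma_b$ meets $Z\cap\Sigma_i$ for at most $2d$ indices $i$.
\end{itemize}

The $2$-jets of the $y_i$ at a point depend submersively on the coefficients. Tangency of three leaves and second-order contact of two leaves are conditions of codimension two on these jets. By parametric transversality they occur at finitely many points. At any other tangency, the angle between the two foliations has non-zero derivative along the leaves. This proves (a).

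Adding a linear function to $y_i$ turns the leaves at a given point, and so moves the lift transversally to itself. Hence the position of $z_i(b)$ on the circle $\Gamma_b$ depends submersively on the coefficients for $y_i$, and it does not depend on the other coefficients. Given a forest with $d+1$ edges on the set of indices, the equations $z_i(b) = z_l(b)$ along its edges are therefore independent. They define a submanifold of codimension $d+1$ in the product of $B$ and the space of coefficients, and its projection to the second factor has measure zero. A graph with more than $2d$ non-isolated vertices contains such a forest, and (b) follows.

By (b) and compactness, there are neighborhoods $N_i$ of $Z\cap\Sigma_i$ in $\Sigma_i$ such that {\it each $\Gamma_b$ meets at most $2d$ of the sets $N_i$.} Let $y_i(b)$ denote the value of $y_i$ at $z_i(b)$. The sets $N_i$, the points $z_i(b)$ and the functions $y_i(b)$ will always refer to the ribbons as they are at this stage.

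\medskip
{\it Step 3. Gaps and slides.}
We modify the ribbons by two operations.

Suppose we are given finitely many open intervals $J_q$, each in the range of some coordinate $y_{i_q}$. A smooth map from an open subset of $B$ to $\R^{d+1}$ has image of measure zero. So, for almost every choice of numbers $t_q\in J_q$, no point of $B$ satisfies more than $d$ of the equations $y_{i_q}(b) = t_q$. By compactness, no point satisfies more than $d$ of the conditions $y_{i_q}(b)\in J_q'$ when the $J_q'$ are short enough intervals about the $t_q$. To {\sl open gaps} in the $J_q$ is to multiply each $m_{i_q}$ by a smooth function with values in $[0,1]$ that vanishes near $t_q$ and equals $1$ outside $J_q'$. The total weight removed can be made arbitrarily small.

A {\sl box} is a rectangle in $N_i$, interior to $A_i$, with coordinates $(u,t)\in[-1,1]\times I$ in which the leaves are the segments $t = \mathrm{const}$, and whose sides $u = \pm1$ miss $Z$. Fix closed neighborhoods of these sides that miss $Z$, and call them the {\sl ends} of the box. Fix also a smooth function $\chi(u)$ with values in $[0,1]$ that vanishes near $u = \pm 1$ and equals $1$ outside the ends. If $\psi$ is a diffeomorphism of $I$ that is the identity near $\partial I$, the corresponding {\sl slide} transports the ribbon, with its weight, by the diffeomorphism
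$$
(u,t)\longmapsto\big(u,\ t+\chi(u)(\psi(t)-t)\big) .
$$
When $\max|\psi(t)-t|$ is small, every leaf moves little in the $C^2$ topology, regardless of the derivatives of $\psi$. The ribbon then remains tame. Outside the ends the leaves are only relabeled, so the lift does not change there. Over the ends it moves too little to reach another lift. Thus {\it a small slide changes neither $Z$ nor the foliations near $Z$.} If $\psi'\geq c$ on the support of the weight, where $c\leq1$, the strength is multiplied by at most $1/c+o(1)$.

\medskip
{\it Step 4. Exceptional points.}
For each exceptional point, and each $\Sigma_i$ that contains it in its interior, choose a box about that point containing no other exceptional point. This is possible by (a), and we take the boxes in any one ribbon to be disjoint. Open a gap very near the leaf through each of these points. Then move the gap onto the point by a slide with $\psi$ close to the identity in $C^1$. Now no exceptional point lies in the support of any ribbon, and the strengths are still less than $\eta$.

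\medskip
{\it Step 5. Crossings.}
The points of $Z$ that lie in the supports of two ribbons form a compact set without exceptional points. It is contained in the interior of finitely many disjoint compact arcs of $Z$, each of which is interior to two lifts, transverse to their leaves, and free of exceptional points. Parametrize such an arc by $t\in I$ and thicken it along the leaves to a box in each of its two ribbons. If the boxes are thin enough, each meets $Z$ only in its arc, and those in any one ribbon are disjoint.

Consider one arc. Let $K,\tilde K\subset I$ be the traces of the two supports, and choose $[t_0,t_*]$ in the interior of $I$ with $K\cap\tilde K\subset(t_0,t_*)$. Divide it into intervals $[t_l,t_l+h]$ of a very small length $h$. Choose $h' < h/100$ with $K\cap\tilde K\subset(t_0+h',t_*-h')$. Open gaps in both ribbons within distance $h'$ of every point of division, $t_0$ and $t_*$ included. We do this for all the arcs at once.

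The gaps cut the part of $K$ between the first and the last of them into compact pieces of diameter less than $1.02\,h$. There is consequently a diffeomorphism $\psi$ of $I$ with the following properties: it is the identity beyond the two extreme gaps, it moves no point by more than $2h$, and on the $l$-th piece it is affine of slope $1/3$ with values in $[t_l+0.1h,\ t_l+0.45h]$. Choose $\tilde\psi$ likewise for $\tilde K$, with the intervals $[t_l+0.55h,\ t_l+0.9h]$. Then $\psi(K)\cap\tilde\psi(\tilde K) = \emptyset$.

After the corresponding slides, the ribbons are tame, have strength less than $4\eta$, and {\it have pairwise disjoint supports in $S/\sigma$.}

Let us estimate the effect of Steps 4 and 5 on the sum of the currents in a group. The first term of the norm changes arbitrarily little, since little weight was removed and the lifted leaves moved little. For the second term, fix $b\in B$. By Lemma~\ref{once}, the contribution of the $i$-th ribbon at $b$ is unchanged unless $z_i(b)\in N_i$ or $y_i(b)$ lies in one of the intervals $J_q'$ of that ribbon. The first case occurs for at most $2d$ indices. The second occurs for at most $d$ indices on each of the two occasions when we opened gaps. By~\eqref{contribution}, the change is at most
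$$
4d\cdot C_1(\eta+4\eta) < \varepsilon/2 .
$$

\medskip
{\it Step 6. Thickening.}
In the coordinates $(s,y,p)$ of one of the woven ribbons, put $E = p^2/t^2 - m(y)^2$, where $t > 0$ is small, and
$$
\varpi := (dp - t^2mm'\,ds)\wedge(dy - p\,ds) = dp\wedge dy - \tfrac12 t^2\,dE\wedge ds .
$$
Since $E$ depends only on $(y,p)$, the form $G(E)\varpi$ is closed for every smooth function $G$. If $G$ vanishes on $[0,\infty)$, this form extends by zero to a cycle on $S$.

Take a smooth function $G_0$ that is positive on $(-\infty,0)$ and zero elsewhere, and let $\Omega$ be the sum of the cycles $G_0(E)\varpi$ over all ribbons. As $t\to0$, the sets $\{E<0\}$ shrink to the supports of the ribbons, so $\Omega$ is one-way for small $t$. Its paths satisfy $y'' = t^2mm'$ and $|y'| < tm$, so for small $t$ their curvature is at most $C$ in absolute value.

Next let $G$ be smooth with values in $[0,1]$, equal to $1$ on $(-\infty,-2c]$ and to $0$ on $[-c,\infty)$, where $c > 0$. The cycle $(2t)^{-1}G(E)\varpi$ is carried by $\Omega$. Substituting $p = tq$, and using the coordinates $(b,p)$ on $S_B$, we see that as $t\to0$ it converges in norm to the current of the same ribbon with weight
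$$
m_G(y) = \frac12\int G\big(q^2-m(y)^2\big)\,dq .
$$
Integration over a section $s = \mathrm{const}$ shows that it is also homologous to that current. As $c\to0$, $m_G\to m$ uniformly. Choose $c$ small and then $t$ small, and multiply the cycle by the constant, close to one, that restores the total weight the ribbon had in Step~1. Let $\omega_j'$ be the sum of these cycles over the $j$-th group. It is cohomologous to $\omega_j$, hence exact, and $\|\omega_j'-\omega_j\| < \varepsilon$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finsler surfaces with common geodesics}\label{surfaces}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The woven cycles need not come from $1$-densities, because the integrals of their primitives over the fibers are only close to zero. We now select the displaced fibers over which these integrals vanish and take them as the new points of $M$. This is where asymmetry is useful. We keep the notation of Section~\ref{weaving}.

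\begin{proposition}\label{closing}
Suppose that $g_1,\dots,g_k$ are linearly independent on every fiber of $S$. Then $L_1,\dots,L_k$ can be uniformly approximated by $1$-densities $L_1',\dots,L_k'$ such that the cycles $d\alpha_{L_j'}$ are all carried by the same one-way cycle.
\end{proposition}

\begin{proof}
Let $\Omega_n$ and $\omega_{j,n}$ be given by Proposition~\ref{weave} with $\varepsilon = 1/n$.

\medskip
{\it Step 1. The new fibers.}
If $\mathcal G$ is the Green operator of a Riemannian metric on $S$, then
$$
\beta_{j,n} := \alpha_{L_j} + d^*\mathcal G(\omega_{j,n}-\omega_j)
$$
is a smooth primitive of $\omega_{j,n}$, and it converges to $\alpha_{L_j}$ as a current. Consider the periods
$$
P_{j,n}(b) = \int_{\Gamma_b}\beta_{j,n}, \qquad P_j(b) = \int_{\Gamma_b}\alpha_{L_j} .
$$
Since $e$ is a submersion, $P_{j,n}\to P_j$ as distributions. Their differentials $\pm\oint e^*\omega_{j,n}$ converge uniformly. Hence $P_{j,n}\to P_j$ in $C^1(B)$.

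We have $P_j(x,0) = 0$ and
$$
\frac{\partial P_j}{\partial a_l}(x,0) = \int_{S_x}\omega_j(W_l,V)\,d\theta
= -\int_{S_x}\nu_j\,g_l\,d\theta = -\int_{S_x}g_j\,g_l\,d\theta .
$$
This matrix is invertible by hypothesis. By the implicit function theorem, for large $n$ there is a smooth section $a_n$ of $B$, tending to zero in $C^1$, along which all the $P_{j,n}$ vanish. The maps
$$
\Psi_n(v) := e\big(v,a_n(\pi v)\big)
$$
tend to the identity in $C^1$. For large $n$ they are thus diffeomorphisms of $S$, and they commute with $\sigma$.

The forms $\Psi_n^*\beta_{j,n}$ have zero integral over every fiber. Subtracting a differential as in the proof of Lemma~\ref{primitive}, we obtain primitives $\gamma_{j,n}$ of $\tilde\omega_{j,n} := \Psi_n^*\omega_{j,n}$ with $\gamma_{j,n}(V) = 0$.

The contact forms $\xi_n := \Psi_n^*\lambda_2$ converge uniformly to $\lambda_2$, and $\xi_n(V) = 0$ because the displaced fibers are Legendrian. Each $\omega_{j,n}$ is a non-negative multiple of $(\lambda_3-\kappa\lambda_1)\wedge\lambda_2$ with $|\kappa|\leq C$, and the value of $\Psi_n^*(\lambda_3-\kappa\lambda_1)$ on $V$ tends uniformly to $1$. For large $n$ it follows that
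\begin{equation}\label{positivity}
\iota_V\tilde\omega_{j,n} = \tilde\nu_{j,n}\,\xi_n, \qquad
\tilde\nu_{j,n}\geq0, \qquad
|\tilde\omega_{j,n}|\leq C_2\,\tilde\nu_{j,n},
\end{equation}
with $C_2$ independent of $n$. In the same way, $\iota_V\Psi_n^*\Omega_n$ is a positive multiple of $\xi_n$ wherever $\Psi_n^*\Omega_n\neq0$.

\medskip
{\it Step 2. Convergence of the primitives.}
We claim that, after subtracting closed $1$-forms on $M$, the $\gamma_{j,n}$ converge uniformly to $\alpha_{L_j}$. Drop the index $j$. A $1$-form that vanishes on $V$ can be regarded as a map from $S$ to $T^*M$ over the identity of $M$. With this convention, $\partial_\theta\gamma_n = \tilde\nu_n\xi_n$ and $\partial_\theta\alpha_L = \nu\lambda_2$.

For a smooth function $\varphi$ on $S$, also regarded as a function on $S_B$, we have
$$
\oint\varphi\,\tilde\omega_n = a_n^*\oint\varphi\,e^*\omega_n \longrightarrow \oint\varphi\,\omega
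$$
uniformly on $M$. Apply this to the products of $\varphi$ with the components of $\lambda_2$ in a local orthonormal frame. We find that
$$
\int_{S_x}\varphi\,\tilde\nu_n\,\langle\xi_n,\lambda_2\rangle\,d\theta
\longrightarrow\int_{S_x}\varphi\,\nu\,d\theta
$$
uniformly in $x$. Now $\langle\xi_n,\lambda_2\rangle\to1$ and $\tilde\nu_n\geq0$. Hence the measures $\tilde\nu_n\,d\theta$ have bounded mass and converge weakly to $\nu\,d\theta$, uniformly in $x$. As they are positive and $\nu$ is bounded, the integrals of $\tilde\nu_n\xi_n$ over arcs of fibers converge uniformly to those of $\nu\lambda_2$. If $\mu_n$ and $\mu$ are the $1$-forms on $M$ obtained by averaging $\gamma_n$ and $\alpha_L$ over the fibers, we conclude that $\gamma_n-\mu_n\to\alpha_L-\mu$ uniformly.

Since $\gamma_n\wedge d\lambda_3 = 0$, differentiating the identity $2\pi\mu_n = \pm\oint\gamma_n\wedge\lambda_3$ gives
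$$
2\pi\,d\mu_n = \pm\oint\tilde\omega_n\wedge\lambda_3 ,
$$
and likewise for $\mu$. By~\eqref{positivity}, the forms $d\mu_n$ are uniformly bounded. They also converge weakly to $d\mu$, because the $\omega_n$ have bounded mass and converge weakly to $\omega$, while $\Psi_n$ tends to the identity in $C^1$. By elliptic regularity, the coexact part of $\mu_n-\mu$ is bounded in $W^{1,4}$ and tends weakly to zero. The embedding of $W^{1,4}$ in $C^0$ is compact, so it tends to zero uniformly. Subtracting the closed part of $\mu_n-\mu$ from $\gamma_n$ proves the claim.

\medskip
{\it Step 3. Restoring the contact structure.}
The plane $\ker\xi_n$ at $v\in S_x$ contains $V$, and so it projects onto a line in $T_xM$. Let $\Theta_n(v)$ be the unit vector on this line that is close to $v$. Then $\xi_n$ is a positive multiple of $\Theta_n^*\lambda_2$, and the contact condition on $\xi_n$ says that $\Theta_n$ is a local diffeomorphism of each fiber. It commutes with $\sigma$ and tends uniformly to the identity. For large $n$ it is therefore a diffeomorphism of $S$ that preserves each oriented fiber.

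The diffeomorphism $\Phi_n := \Psi_n\circ\Theta_n^{-1}$ preserves $\ker\lambda_2$ and commutes with $\sigma$. By the end of Step~1, $\Phi_n^*\Omega_n$ is a one-way cycle, and it carries the cycles $\Phi_n^*\omega_{j,n}$. These have the primitives $(\Theta_n^{-1})^*\gamma_{j,n}$, which vanish on $V$. By Lemma~\ref{primitive}, the primitives are the Hilbert forms of the $1$-densities $L_{j,n}$ defined by
$$
L_{j,n}(\Theta_nv) = \langle\gamma_{j,n}(v),\Theta_nv\rangle .
$$
By Step~2, $L_{j,n}\to L_j$ uniformly.
\end{proof}

We can now prove the approximation theorems.

\begin{maintheorem}{II}
Let $\mathcal F$ be a family of continuous Finsler metrics on a closed surface that is compact in the uniform topology, and let $\varepsilon > 0$. There is a smooth reversible Finsler metric $F_0$ with the following property: for every $F \in \mathcal F$ there is a smooth Finsler metric $F'$ that has the same unparametrized geodesics as $F_0$ and satisfies $(1-\varepsilon)F \leq F' \leq (1+\varepsilon)F$.
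\end{maintheorem}

\begin{proof}
By compactness, it is enough to approximate finitely many metrics $F_1,\dots,F_k$, which we may take to be smooth.

The functions on the fibers of $S$ spanned by the harmonics of orders $3,5,\dots,2k+3$ form a vector bundle of rank $2k+2$ over $M$. Each $F_j$ projects to a section of this bundle. The linearly dependent $k$-tuples in a fiber form a set of codimension $k+3 > 2$. Hence, after a $C^\infty$-small perturbation of the $F_j$, these $k$ sections are linearly independent at every point. This property persists under uniformly small perturbations.

By Proposition~\ref{admissible}, we can approximate the $F_j$ by admissible $1$-densities $L_j$ with the same property. The operator $1+V^2$ multiplies the harmonics of order $l$ by $1-l^2$, so the odd parts $g_j$ of the intensities are linearly independent on every fiber. Proposition~\ref{closing} now gives $1$-densities $L_j'$ close to the $F_j$, and in particular positive, to which Proposition~\ref{completion} applies. Take $F_j' = L_j'+tF_0$ with $t$ small.
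\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}]
Apply the preceding proof with $k = 1$. The metric $F'$ has the geodesics of a reversible metric, so it is geodesically reversible. If the approximations are close enough, $F'$ has at every point a non-zero harmonic of order $3$ or $5$. The sum of a symmetric norm and a linear form has no such harmonic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed}]
Suppose that $F_n\to F$ and $F_n'\to F'$ in $C^1$ on the bundle of unit vectors, and that $F_n$ and $F_n'$ have the same geodesics. Work in coordinates and fix an initial direction. Let $c_n$ be the common geodesic in that direction, parametrized by Euclidean arclength on a fixed short interval. Then
\begin{equation}\label{Euler}
\partial_vF_n(c_n,\dot c_n)\Big|_0^t = \int_0^t\partial_xF_n(c_n,\dot c_n)\,ds ,
\end{equation}
and the same holds for $F_n'$. The curves $c_n$ and the momenta $\partial_vF_n(c_n,\dot c_n)$ are equi-Lipschitz, so they converge uniformly along a subsequence. The map $(x,v)\mapsto(x,\partial_vF(x,v))$ embeds the bundle of unit vectors, and therefore the velocities converge uniformly as well. The limit curve satisfies~\eqref{Euler} for both $F$ and $F'$, so it is their common geodesic in the given direction.
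\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finsler metrics of positive curvature}\label{positive}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $(M,F_0)$ is a closed reversible Finsler manifold of dimension $n\geq2$. We denote by $SM$ its unit sphere bundle, with the Liouville measure, and by $X$ its geodesic vector field, which acts on vectors by covariant differentiation along geodesics. For a function on $SM$, we write $\nabla$ for its gradient along the unit spheres, and $\nabla^h$ for the component of its horizontal gradient that is orthogonal to the velocity. Both are taken with respect to the fundamental tensor, and they satisfy $\nabla X\ell = X\nabla\ell+\nabla^h\ell$.

We need two known results. The first is the Pestov identity for Finsler metrics (Dairbekov and Paternain~\cite{Dairbekov-Paternain}). If $R$ is the Riemann curvature operator, then every smooth function $\ell$ on $SM$ satisfies
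\begin{equation}\label{Pestov}
\int_{SM}|X\nabla\ell|^2-\langle R\nabla\ell,\nabla\ell\rangle
= \int_{SM}|\nabla X\ell|^2-(n-1)(X\ell)^2 .
\end{equation}

The second is the logarithmic Brunn--Minkowski inequality (\cite{BLYZ} for $n = 2$, and~\cite{OpenAI} in general). It states that if $K$ and $K'$ are origin-symmetric convex bodies with support functions $h$ and $h'$, then the largest convex body whose support function is at most $\sqrt{hh'}$ has volume at least $\sqrt{|K||K'|}$.

We use its infinitesimal form (see~\cite{Kolesnikov-Milman}). The Legendre transform identifies the conditional Liouville probability measure $m_x$ on $S_xM$ with the normalized cone measure of the unit co-disc. Let $u$ be a smooth even function on $S_xM$, and let $\mathcal V(t)$ be the volume of the body with support function $e^{tu}F_0$. Then
$$
\mathcal V'(0) = n\mathcal V(0)\int u\,dm_x, \qquad
\mathcal V''(0) = n\mathcal V(0)\int\big(nu^2-|\nabla u|^2\big)\,dm_x .
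$$
Since $\mathcal V(0)^2\geq\mathcal V(t)\mathcal V(-t)$, we obtain
\begin{equation}\label{gap}
\int|\nabla u|^2\,dm_x\geq n\int u^2\,dm_x
\quad\text{if $u$ is even and } \int u\,dm_x = 0 .
\end{equation}

\begin{maintheorem}{IV}
Let $F_0$ be a smooth reversible Finsler metric of positive flag curvature on a closed manifold of dimension two, three or four. Every smooth Finsler metric with the geodesics of $F_0$ is the sum of a reversible metric and an exact $1$-form.
\end{maintheorem}

\begin{proof}
Let $L$ be the odd part of such a metric. The metric and its reverse both have the geodesics of $F_0$, so these are extremals of $L$, and of $L-df$ for any function $f$ on $M$.

The bilinear form $\int_{SM}(Xf)(X\varphi)$ on $C^\infty(M)$ is the Dirichlet form of a smooth elliptic operator. We can therefore choose $f$ so that the restriction $\ell$ of $L-df$ to $SM$ is orthogonal to $X\varphi$ for all $\varphi\in C^\infty(M)$. Integration by parts shows that $u := X\ell$ has mean zero on each $S_xM$. It is even, because $\ell$ is odd and $F_0$ is reversible.

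The Euler--Lagrange equations of $L-df$ along the geodesics of $F_0$ read $X\nabla\ell = \nabla^h\ell$. Consequently $\nabla u = 2X\nabla\ell$, and~\eqref{Pestov} and~\eqref{gap} give
$$
\int_{SM}\langle R\nabla\ell,\nabla\ell\rangle
= \int_{SM}(n-1)u^2-\frac34|\nabla u|^2
\leq\frac{n-4}{4}\int_{SM}u^2\leq0 .
$$
As the flag curvature is positive, $\nabla\ell = 0$. Being odd and constant on each unit sphere, $\ell$ vanishes, and so $L = df$.
\end{proof}

\end{document}
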